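\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\FC}{\mathcal{F}C_b^\infty}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\Hyp}{\mathsf{H}}
\newcommand{\step}[1]{\par\smallskip\noindent{\bf (Step #1)}}

\title{A short proof of the stochastic quantization of the\\ three-dimensional polymer measure via Hellinger distances}
\author{Claude}
\date{Autonomous unpublished manuscript}

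\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Albeverio, Kusuoka, Liang and Nakashima that, for every $\lambda>0$, the gradient form of the three-dimensional polymer measure $\nu_\lambda$ is closable and generates a diffusion which leaves $\nu_\lambda$ invariant. As in their work, the main point is that $\nu_\lambda$ is quasi-invariant under translations, with densities that are continuous along lines. We obtain this by estimating a Hellinger distance between a polymer and its translate, by induction on the length of the polymer. No renormalization constant appears, and no estimate is taken from the construction of $\nu_\lambda$. The argument covers all Cameron--Martin directions, whereas the earlier one requires a bounded second derivative.
\end{abstract}

\noindent{\bf Key words:} Edwards' model, quasi-invariance, Hellinger distance, Dirichlet forms, stochastic quantization.

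\section{Introduction}

\subsection{Polymer measure}

Edwards \cite{Edw65} described a long polymer chain with excluded volume by a Brownian path which is penalized for meeting itself. Let $X:=C_0([0,1],\R^3)$ be the space of continuous paths starting at $0$, with the supremum norm, and let $\nu_0$ be the Wiener measure. For a coupling constant $\lambda\geq0$, the model is the formal probability measure
\[
\mathrm{const}\cdot\exp\Big(-\lambda\iint_{0<s<t<1}\delta_0(\omega_t-\omega_s)\,\dd s\,\dd t\Big)\,\nu_0(\dd\omega).
\]
In three dimensions the double integral diverges, even after its mean has been subtracted. Westwater \cite{Wes80,Wes82} gave a meaning to the measure, and showed that it is singular with respect to $\nu_0$ when $\lambda>0$. Bolthausen \cite{Bol93} found another construction for small $\lambda$. Albeverio and Zhou \cite{AZ98} extended it to all $\lambda$ and identified the result with Westwater's measure.

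From these papers we need only the following statement, which defines $\nu_\lambda$. An \emph{interval} always means a compact subinterval of $[0,1]$ of positive length, and $\varphi_a(x):=(2\pi a)^{-3/2}e^{-|x|^2/(2a)}$.

\begin{proposition}[\cite{Bol93,AZ98}]\label{prop:def}
For $\e\in(0,1)$ and intervals $I,I'$, the limit
\begin{equation}\label{eq:J}
J^\e(I,I'):=\lim_{a\searrow0}\int_I\dd s\int_{I'}\dd t\;1_{\{t-s\geq\e\}}\,\varphi_a(\omega_t-\omega_s)
\end{equation}
exists in $[0,\infty)$ for $\nu_0$-a.e.\ $\omega$. For every $\lambda\geq0$, the probability measures $\nu_{\e,\lambda}$ proportional to $\exp(-\lambda J^\e([0,1],[0,1]))\,\nu_0$ converge weakly on $X$, as $\e\searrow0$, to a probability measure $\nu_\lambda$.
\end{proposition}

The counterterms which are usually written in the exponent are deterministic, so they do not affect $\nu_{\e,\lambda}$. We fix $\lambda\geq0$ from now on.

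\subsection{Stochastic quantization}

Stochastic quantization, in the sense of Parisi and Wu \cite{PW81}, asks for a Markov process having a prescribed invariant measure. For the planar polymer measure such a process was obtained by Albeverio, Hu, R\"ockner and Zhou \cite{AHRZ99} from the theory of gradient Dirichlet forms \cite{AR90,MR92}. The three-dimensional case was settled by Albeverio, Kusuoka, Liang and Nakashima \cite{AKLN23}, who completed an unfinished manuscript of Albeverio, R\"ockner and Zhou from 1996. We know of no other proof.

The method of \cite{AKLN23} is to construct, under $\nu_\lambda$, the change of the divergent self-intersection local time caused by a translation. It has three long parts. Moments under $\nu_0$ are estimated by refining Rosen's Fourier method \cite{Ros83}. They are transferred to $\nu_\lambda$ by differentiating in $\e$ and checking, as in \cite{Bol93}, that two counterterms cancel the divergences. A further approximation then identifies the Radon--Nikodym derivative. In the present paper these parts, together with the two-point function bound of \cite{Bol93,AZ98} on which the transfer rests, are replaced by one induction.

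\subsection{Main results}

Let $H\subset X$ be the Cameron--Martin space, with $|h|_H^2=\int_0^1|h'_t|^2\dd t$. Let $\FC$ consist of the functions $f(l_1,\dots,l_m)$ with $m\geq1$, $f\in C_b^\infty(\R^m)$ and $l_i\in X'$. For $u\in\FC$, the gradient $\nabla u(\omega)\in H$ is given by $\langle\nabla u(\omega),h\rangle_H=\frac{\dd}{\dd s}u(\omega+sh)|_{s=0}$. Put
\[
\cE(u,v):=\int\langle\nabla u,\nabla v\rangle_H\,\dd\nu_\lambda,\qquad u,v\in\FC .
\]
The first two theorems are those of \cite{AKLN23}.

\begin{theorem}\label{thm:1}
\textup{(i)} The support of $\nu_\lambda$ is $X$. Hence $(\cE,\FC)$ is a well-defined form on $L^2(\nu_\lambda)$.

\textup{(ii)} This form is closable, and its closure $(\cE,D(\cE))$ is a symmetric Dirichlet form.
\end{theorem}

Let $(T_t)_{t\geq0}$ be the semigroup of $(\cE,D(\cE))$.

\begin{theorem}\label{thm:2}
There is a conservative $\nu_\lambda$-symmetric diffusion $((X_t)_{t\geq0},(P_\omega)_{\omega\in X})$ on $X$ such that $\omega\mapsto\int f(X_t)\,\dd P_\omega$ is a version of $T_tf$ for all $f\in L^2(\nu_\lambda)$ and $t\geq0$. It has $\nu_\lambda$ as an invariant measure.
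\end{theorem}

Both are consequences of the next theorem. For a measure $\mu$ on paths, $\mu^h$ denotes its image under $\omega\mapsto\omega+h$.

\begin{theorem}\label{thm:3}
For every $h\in H$, the measures $\nu_\lambda^h$ and $\nu_\lambda$ are equivalent. The densities $a_h:=\dd\nu_\lambda^h/\dd\nu_\lambda$ satisfy
\begin{equation}\label{eq:main}
\int\big|a_h^{1/18}-a_k^{1/18}\big|^{18}\,\dd\nu_\lambda\leq C\,|h-k|_H^{5/4},\qquad h,k\in H,
\end{equation}
where $C$ depends only on $\lambda$. For every $h\in H$, the process $(a_{sh})_{s\in\R}$ has a continuous version under $\nu_\lambda$.
\end{theorem}

\begin{rem}
The third main theorem of \cite{AKLN23} asserts quasi-invariance and continuity when $h''$ is bounded, so it is contained in Theorem \ref{thm:3}. For such $h$, the proof in \cite[Section 5]{AKLN23} also expresses $a_h$ through a limit of intersection local times. We neither use nor reprove that formula. The exponents in \eqref{eq:main} are chosen for convenience.
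\end{rem}

We first deduce Theorems \ref{thm:1} and \ref{thm:2}. This reduction is not new: it is the one of \cite{AHRZ99,AKLN23}, and the closability argument is that of Albeverio and R\"ockner (see \cite{AR90}).

\begin{proof}[Proof of Theorem \ref{thm:1}]
(i) The support is closed and nonempty. By Theorem \ref{thm:3} it is invariant under translation by the dense subspace $H$.

(ii) Let $u_n\in\FC$ satisfy $u_n\to0$ in $L^2(\nu_\lambda)$ and $\nabla u_n\to V$ in $L^2(\nu_\lambda;H)$. As $H$ is separable, closability follows if $v:=\langle V,h\rangle_H$ vanishes a.e.\ for each $h\in H$. Take the continuous version of $(a_{sh})$. For Borel $f\geq0$,
\begin{equation}\label{eq:lines}
\int f\,\dd\nu_\lambda=\int\!\!\int_0^1f(\omega+sh)\,a_{-sh}(\omega)\,\dd s\,\nu_\lambda(\dd\omega).
\end{equation}
Hence, along a subsequence and for a.e.\ $\omega$, the functions $s\mapsto u_n(\omega+sh)$ tend to $0$, and their derivatives tend to $s\mapsto v(\omega+sh)$, in $L^2((0,1),a_{-sh}(\omega)\dd s)$. On the open set $\{s\in(0,1):a_{-sh}(\omega)>0\}$ the weight is locally bounded below, so there both limits hold in the sense of distributions. Thus $v(\omega+sh)=0$ for a.e.\ $s$ in this set, and \eqref{eq:lines} with $f=v^2$ gives $v=0$. By the chain rule, the closure of a closable gradient form is a Dirichlet form \cite[Chapter II, Section 3]{MR92}.
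\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2}]
We use two general results. On a separable Banach space with a probability measure of full support, the closure of a closable gradient form on $\FC$ is quasi-regular and local \cite[IV.4\,b), V.1.12\,(ii)]{MR92}. Every quasi-regular local symmetric Dirichlet form is properly associated with a symmetric diffusion \cite[IV.3.5, V.1.11]{MR92}. In our case $1\in\FC$ and $\cE(1,1)=0$, so $T_t1=1$. This gives conservativeness and, by symmetry, the invariance of $\nu_\lambda$.
\end{proof}

\subsection{Strategy of the proof of Theorem \ref{thm:3}}

A polymer on a time interval $I$ is obtained from two independent polymers, on the halves $I'$ and $I''$, by inserting the weight $e^{-\lambda Y}$ with $Y=J^\e(I',I'')$. The variable $Y$ is nonnegative and of size $|I|^{1/2}$, uniformly in $\e$. We shall see that a translation by $h$ changes it by at most $C|I|^{1/2}|h|_I^\gamma$ in $L^{18}$, where $|h|_I^2=\int_I|h'|^2$ and $\gamma>0$ is small.

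The sum of these bounds over all dyadic intervals diverges. For this reason a direct study of the translated interaction has to exhibit cancellations. For Hellinger distances, on the other hand, it is the \emph{squares} which add up over independent pieces, and
\[
\sum_{I\text{ dyadic},\ |I|=2^{-k}}|I|\,|h|_I^{2\gamma}\leq2^{-k\gamma}|h|_H^{2\gamma}
\]
is summable in $k$. So no cancellation is needed. The estimates on $Y$ require some regularity of the two halves, and this is supplied by the Hellinger bound for shorter polymers. The argument is therefore an induction on $|I|$.

The individual tools have well-known sources. Dyadic splitting of the interaction underlies Westwater's construction \cite{Wes80}. Discarding repulsive terms, and feeding an a priori bound back into itself, are basic in \cite{BFF84,Bol93}. The use of Hellinger distances for products is due to Kakutani \cite{Kak48}. Higher-order distances were used for the continuity of likelihood ratios by Ibragimov and Has'minskii \cite{IH81}, and Lemma \ref{lem:hell}\,(i) is an elementary relative of the bounds in \cite{DV90}. Sharing a singularity between two paths, as in \eqref{eq:share}, is a standard device for intersection local times (cf.\ \cite{Ros83}). Lemma \ref{lem:mixed} is in the spirit of \cite{FP10,DR14}, where regularity of a law is obtained by simplifying the process on a short time window.

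\subsection{Organization of the paper}

Section \ref{sec:2} contains three inequalities for Hellinger distances. The induction is carried out in Section \ref{sec:3}, for fixed $\e$. In Section \ref{sec:4} we let $\e\searrow0$ and prove Theorem \ref{thm:3}. Throughout,
\[
p:=18,\qquad\gamma:=\frac5{72},\qquad M:=2^{4p},\qquad\text{so that }p\gamma=\frac54 .
\]

\section{Some estimates of Hellinger distances}\label{sec:2}

For finite measures $\mu,\nu$ with densities $f,g$ with respect to a common measure $m$, set
\[
d_q(\mu,\nu):=\|f^{1/q}-g^{1/q}\|_{L^q(m)}\quad(q=2,p),\qquad d:=\max\{Md_2,\,d_p\}.
\]
These quantities do not depend on $m$. We write $\|\cdot\|$ for the total variation norm of a signed measure. For probability measures we have $d_p^p\leq2$ and, by the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:TV}
\|\mu-\nu\|\leq2d_2(\mu,\nu)\leq2d(\mu,\nu).
\end{equation}

\begin{lemma}\label{lem:hell}
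Let $\mu,\nu,\mu_i,\nu_i$ \textup{($i=1,2$)} be probability measures.
\begin{itemize}
\item[\textup{(i)}] $d(\mu_1\otimes\mu_2,\nu_1\otimes\nu_2)^2\leq d(\mu_1,\nu_1)^2+d(\mu_2,\nu_2)^2$.
\item[\textup{(ii)}] For a constant $c\geq1$ and measurable functions $Y,Y'\geq0$,
\[
d(ce^{-Y}\mu,\,ce^{-Y'}\nu)\leq c\,\big(d(\mu,\nu)+M\|Y-Y'\|_{L^p(\mu)}\big).
\]
\item[\textup{(iii)}] If $W$ is the Wiener measure on an interval and $h$ has Cameron--Martin norm $\sigma$ on that interval, then $d(W,W^h)\leq M\sigma$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Put $\delta_i:=d(\mu_i,\nu_i)$. Since $1-d_2^2/2=\int\sqrt{fg}\,\dd m$ is multiplicative under products, $d_2^2$ is subadditive. It remains to bound $d_p$. Let $u_i,v_i$ be the $p$-th roots of the densities of $\mu_i,\nu_i$. As $p$ is even, expanding $v_1v_2-u_1u_2=(v_1-u_1)v_2+u_1(v_2-u_2)$ gives
\begin{equation}\label{eq:binom}
d_p(\mu_1\otimes\mu_2,\nu_1\otimes\nu_2)^p=\sum_{j=0}^p\binom pj b_1(j)\,b_2(p-j),
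\end{equation}
where $b_1(j):=\int(v_1-u_1)^ju_1^{p-j}$ and $b_2(j):=\int(v_2-u_2)^jv_2^{p-j}$.

We omit the index $i$ for a moment. Clearly $b(0)=1$ and $b(p)=d_p^p\leq\delta^p$. By H\"older's inequality, $\int uv^{p-1}$ and $\int vu^{p-1}$ are at most $1$, so
\[
|b(1)|\leq2-\int(uv^{p-1}+vu^{p-1})\leq2-2\int(uv)^{p/2}=d_2^2\leq M^{-2}\delta^2 .
\]
From $|v-u|\max(u,v)^{p/2-1}\leq|v^{p/2}-u^{p/2}|$ we also get $b(2)\leq d_2^2\leq M^{-2}\delta^2$. H\"older's inequality yields $|b(p-1)|\leq d_p^{p-1}\leq2\delta^{p-2}$ and
\[
|b(j)|\leq b(2)^{\frac{p-j}{p-2}}\,b(p)^{\frac{j-2}{p-2}}\leq M^{-1/4}\delta^j,\qquad2\leq j\leq p-2 .
\]
Hence $|b_1(j)b_2(p-j)|\leq M^{-1/4}(\delta_1^2\delta_2^{p-2}+\delta_1^{p-2}\delta_2^2)$ for $1\leq j\leq p-1$. Since $M^{-1/4}=2^{-p}$, the sum \eqref{eq:binom} is at most
\[
\delta_1^p+\delta_2^p+\delta_1^2\delta_2^{p-2}+\delta_1^{p-2}\delta_2^2\leq(\delta_1^2+\delta_2^2)^{p/2}.
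\]

(ii) For $q\in\{2,p\}$, let $u,v$ be the $q$-th roots of the densities of $\mu,\nu$. Take $L^q$-norms in $|e^{-Y/q}u-e^{-Y'/q}v|\leq|u-v|+|Y-Y'|\,u$, and use $c^{1/q}\leq c$.

(iii) Let $N$ be a standard normal variable and $q\in\{2,p\}$. By the Cameron--Martin formula,
\[
d_q(W,W^h)=\big\|e^{(\sigma N-\sigma^2/2)/q}-1\big\|_q\leq\frac1q\int_0^\sigma\big\|(N-s)e^{(sN-s^2/2)/q}\big\|_q\,\dd s=\frac{\sigma\|N\|_q}q\leq\sigma.\qedhere
\]
\end{proof}

\section{Some estimates for polymers with cutoff}\label{sec:3}

In this section $\e$ is fixed and $J:=J^\e$. No constant will depend on $\e$.

\subsection{Recursive estimates}

For an interval $I$, consider continuous paths $I\to\R^3$ modulo additive constants, with the Wiener measure $W_I$. Define
\[
\mu_I:=Z_I^{-1}e^{-\lambda J(I,I)}W_I,\qquad Z_I:=\int e^{-\lambda J(I,I)}\,\dd W_I .
\]
Thus $\mu_{[0,1]}=\nu_{\e,\lambda}$. The measure $\mu_I$ and its translates by elements of $H$ are equivalent to $W_I$, so the null sets in \eqref{eq:J} may be ignored.

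Cut $I$ into intervals $I_1,\dots,I_n$, listed from left to right. A path on $I$ is then the same as an $n$-tuple of paths on the pieces, and translations act on each piece separately. Since $W_I=\bigotimes_jW_{I_j}$ and $J$ is additive in each argument,
\begin{equation}\label{eq:cut}
\mu_I=\frac{Z_{I_1}\cdots Z_{I_n}}{Z_I}\exp\Big(-\lambda\sum_{i<j}J(I_i,I_j)\Big)\,\mu_{I_1}\otimes\dots\otimes\mu_{I_n}.
\end{equation}
For $h\in H$ we put
\[
|h|_I^2:=\int_I|h_t'|^2\dd t,\qquad w_h(I):=\big(|h|_I^2+|I|^{1-\gamma}|h|_I^{2\gamma}\big)^{1/2}.
\]
H\"older's inequality shows that
\begin{equation}\label{eq:super}
w_h(I_1)^2+\dots+w_h(I_n)^2\leq w_h(I)^2 .
\end{equation}

\begin{definition}
Let $0<T\leq1$ and $A\geq1$. We say that $\Hyp(T,A)$ holds if every interval $I$ with $|I|\leq T$ satisfies
\begin{align}
Z_{I'}Z_{I''}&\leq A\,Z_I&&\text{whenever $I$ is cut into $I'$ and $I''$},\label{eq:Ha}\\
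d(\mu_I,\mu_I^h)&\leq A\,w_h(I)&&\text{for all }h\in H.\label{eq:Hb}
\end{align}
\end{definition}

The aim of this section is the following lemma.

\begin{lemma}\label{lem:double}
There is a nondecreasing function $F:[1,\infty)\to[0,\infty)$, depending only on $\lambda$, such that for $T\leq\frac12$,
\[
\Hyp(T,A)\quad\text{implies}\quad\Hyp\big(2T,\,A\exp(F(A)T^{\gamma/2})\big).
\]
\end{lemma}

We prove it in Section \ref{sec:proofdouble}. It has the following consequence.

\begin{cor}\label{cor:unif}
$\Hyp(1,A_*)$ holds with a constant $A_*$ which depends only on $\lambda$.
\end{cor}

\begin{proof}
Choose $k_0\geq0$ with $F(2M)\sum_{k>k_0}2^{-k\gamma/2}\leq\log2$, and then $k_1\geq k_0$ with $2^{-k_1}\leq\e$. If $|I|\leq\e$, then $Z_I=1$ and $\mu_I=W_I$. So $\Hyp(2^{-k_1},M)$ holds by Lemma \ref{lem:hell}\,(iii). Apply Lemma \ref{lem:double} with $T=2^{-k}$ for $k=k_1,\dots,k_0+1$. By the choice of $k_0$ the constant never exceeds $2M$, and we reach $\Hyp(2^{-k_0},2M)$. Since $k_0$ does not depend on $\e$, another $k_0$ applications finish the proof.
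\end{proof}

In the rest of Section \ref{sec:3} we assume $\Hyp(T,A)$. The letter $C$ denotes constants which depend only on $A$ and $\lambda$ and are nondecreasing in both.

\subsection{Densities and moments}

Since $J\geq0$, it follows from \eqref{eq:cut} and \eqref{eq:Ha} that
\begin{equation}\label{eq:dom}
\mu_I\leq A^{n-1}\mu_{I_1}\otimes\dots\otimes\mu_{I_n}\qquad\text{if }|I|\leq T .
\end{equation}
A \emph{block measure} on an interval $I$ is a product $\mu_{I_1}\otimes\dots\otimes\mu_{I_m}$, where $I$ is cut into $m\leq11$ pieces of length at most $T$.

\begin{lemma}\label{lem:dens}
Let $P$ be a block measure on $I$, let $n\leq p$, and let $t_0<\dots<t_n$ lie in $I$. Under $P$, the vector $(\omega_{t_j}-\omega_{t_{j-1}})_{j=1}^n$ has a density bounded by $C\prod_j(t_j-t_{j-1})^{-3/2}$.
\end{lemma}

\begin{proof}
For an interval $B$ of length $t\leq T$, let $q_t$ be the law of the increment over $B$ under $\mu_B$. It depends only on $t$. Given $\xi\neq0$, take $h_s:=\pi s\xi/(t|\xi|^2)$, so that $|h|_B=\pi/(\sqrt t|\xi|)$. Translation by $h$ changes the sign of the characteristic function of the increment at $\xi$. Hence \eqref{eq:TV} and \eqref{eq:Hb} give $|\widehat q_t(\xi)|\leq Aw_h(B)$. As also $|\widehat q_t|\leq1$, we obtain
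\[
|\widehat q_t(\xi)|\leq C(1+\sqrt t|\xi|)^{-\gamma}.
\]
By \eqref{eq:dom}, $q_t\leq A^{43}(q_{t/44})^{*44}$. Since $44\gamma>3$, Fourier inversion bounds the density of $q_t$ by $C\int|\widehat q_{t/44}|^{44}\dd\xi\leq Ct^{-3/2}$.

Now cut the pieces of $P$ further at $t_0,\dots,t_n$. By \eqref{eq:dom}, $P$ is at most $A^{n+1}$ times the resulting product. Under this product the $n$ increments are independent. The $j$-th one is a sum of independent terms, one of which has law $q_t$ with $t\geq(t_j-t_{j-1})/11$. The claim follows.
\end{proof}

Let $P$ be a block measure on $I$, and let $c$ be a common endpoint of two of its pieces. Let $I'\subset I$ be an interval ending at $c$ and $I''\subset I$ an interval starting at $c$. For $n\leq p$ and almost all $\bs\in(I')^n$, $\bt\in(I'')^n$, denote by $\rho_\bs$ and $\rho_\bt$ the densities of the vectors $(\omega_c-\omega_{s_i})_i$ and $(\omega_{t_i}-\omega_c)_i$. These vectors are independent, so $(\omega_{t_i}-\omega_{s_i})_i$ has density $\rho_\bs*\rho_\bt$.

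The \emph{gaps} $g_1,\dots,g_n$ of $\bt$ are the distances between neighbouring points of $\{c,t_1,\dots,t_n\}$, numbered outwards from $c$. Put $\Gamma(\bt):=\prod_jg_j^{-3/4}$. By Lemma \ref{lem:dens} and integration over the gaps,
\begin{equation}\label{eq:Gamma}
\|\rho_\bt\|_\infty\leq C\,\Gamma(\bt)^2,\qquad\int_{(I'')^n}\Gamma(\bt)\,\dd\bt\leq n!\,4^n|I''|^{n/4}.
\end{equation}
The same definitions and bounds apply to $\bs$.

Let $D$ be a finite linear combination of translation operators on $\R^{3n}$. Then $\|D(\rho_\bs*\rho_\bt)\|_\infty$ is bounded both by $\|D\rho_\bs\|_1\|\rho_\bt\|_\infty$ and by $\|\rho_\bs\|_\infty\|D\rho_\bt\|_1$. The geometric mean of the two bounds gives
\begin{equation}\label{eq:share}
\|D(\rho_\bs*\rho_\bt)\|_\infty\leq C\,\Gamma(\bs)\|D\rho_\bs\|_1^{1/2}\cdot\Gamma(\bt)\|D\rho_\bt\|_1^{1/2}.
\end{equation}

\begin{lemma}\label{lem:mom}
For $P,I',I''$ as above and all $h\in H$,
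\[
\|J(I',I'')(\cdot+h)\|_{L^p(P)}\leq C\,|I'|^{1/4}|I''|^{1/4}.
\]
\end{lemma}

\begin{proof}
The expectation of $\prod_{i=1}^p\varphi_a(\omega_{t_i}-\omega_{s_i}+h_{t_i}-h_{s_i})$ is at most $\|\rho_\bs*\rho_\bt\|_\infty$. By \eqref{eq:share}, with $D$ the identity, this is at most $C\Gamma(\bs)\Gamma(\bt)$. Integrate using \eqref{eq:Gamma}, and apply Fatou's lemma as $a\searrow0$.
\end{proof}

\subsection{Translation of the intersection local time}

To gain a power of $|h|_I$ from \eqref{eq:share}, we need finite differences of $\rho_\bt$ to be small in $L^1$. We produce them by moving the path inside five short time windows. For a signed measure $\mu$, write $\Delta_k\mu:=\mu^k-\mu$. These operators commute, and $\|\Delta_k\mu\|\leq2\|\mu\|$.

\begin{lemma}\label{lem:mixed}
Let $|I|\leq T$ and $0<r\leq\frac14$. Let $B_1,\dots,B_5$ be intervals of length $2r$ in the interior of $I$, at mutual distances at least $\sqrt r$. Suppose that $k_i\in H$ vanishes outside $B_i$ and $|k_i|_H^2\leq2r$. Then
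\[
\|\Delta_{k_1}\cdots\Delta_{k_5}\mu_I\|\leq Cr^{5/4}.
\]
\end{lemma}

\begin{proof}
Cut $I$ into the five windows $B_i$ and six outer pieces, and let $P$ be the corresponding block measure. By \eqref{eq:cut} and \eqref{eq:Ha},
\[
\mu_I=z\,e^{-\lambda(U+V_1+\dots+V_5+R)}P\qquad\text{with a constant }z\leq A^{10}.
\]
Here $U$ collects the terms of the sum in \eqref{eq:cut} which involve two outer pieces, $V_i$ those which involve $B_i$ and an outer piece, and $R$ those which involve two windows.

The variable $V_i$ is at most $J(I_i^-,B_i)+J(B_i,I_i^+)$, where $I_i^-$ and $I_i^+$ are the parts of $I$ to the left and to the right of $B_i$. So Lemma \ref{lem:mom} gives $\|V_i\|_{L^p(P)}\leq Cr^{1/4}$. Lemma \ref{lem:dens} with $n=1$ and Fatou's lemma give
\[
E_P[R]\leq Cr^2(\sqrt r)^{-3/2}=Cr^{5/4}.
\]
Deleting $R$ therefore changes $\mu_I$ by at most $Cr^{5/4}$ in total variation. What remains is $z\sum_{S\subset\{1,\dots,5\}}F_SP$, where
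\[
F_S:=e^{-\lambda U}\prod_{i\in S}(e^{-\lambda V_i}-1).
\]
By H\"older's inequality, $\|F_S\|_{L^2(P)}\leq Cr^{|S|/4}$.

If $i\notin S$, then $k_i$ vanishes on every piece that occurs in $F_S$, so $F_S$ is invariant under translation by $k_i$. Consequently
\[
\Big(\prod_{i\notin S}\Delta_{k_i}\Big)(F_SP)=F_SQ_S,\qquad Q_S:=\Big(\prod_{i\notin S}\Delta_{k_i}\Big)P .
\]
We use two descriptions of $Q_S$. First, it is the product $P$ with the factor $\mu_{B_i}$ replaced by $\Delta_{k_i}\mu_{B_i}$ for each $i\notin S$. Since $w_{k_i}(B_i)\leq2\sqrt r$, \eqref{eq:TV} and \eqref{eq:Hb} give $\|Q_S\|\leq Cr^{(5-|S|)/2}$. Second, it is an alternating sum of at most $2^5$ translates of $P$, under each of which $F_S$ has the same law as under $P$. Hence $\int F_S^2\,\dd|Q_S|\leq Cr^{|S|/2}$. By the Cauchy--Schwarz inequality,
\[
\|F_SQ_S\|\leq\|Q_S\|^{1/2}\Big(\int F_S^2\,\dd|Q_S|\Big)^{1/2}\leq Cr^{5/4}.
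\]
The remaining operators $\Delta_{k_i}$, $i\in S$, cost a factor of at most $2^5$. Summing over $S$ completes the proof.
\end{proof}

\begin{lemma}\label{lem:shift}
Let $I',I''$ be the left and right halves of an interval $I$ with $|I|\leq2T$. Put $P:=\mu_{I'}\otimes\mu_{I''}$ and $Y:=J(I',I'')$. Then, for all $h\in H$,
\[
\|Y(\cdot+h)-Y\|_{L^p(P)}\leq C\,|I|^{1/2}|h|_I^\gamma\leq C\,|I|^{\gamma/2}w_h(I).
\]
\end{lemma}

\begin{proof}
The second inequality is immediate from the definition of $w_h$. For the first we may assume $\e<|I|$, since otherwise $Y=0$.

\step{1} We reduce to $I=[0,1]$. Brownian scaling of $I$ onto $[0,1]$ turns $J^\e$ into $|I|^{1/2}J^{\e/|I|}$. It thus carries the polymer measures on subintervals of $I$ to those with cutoff $\e/|I|$ and coupling constant $\lambda|I|^{1/2}\leq\lambda$. It preserves the normalizing constants, the distance $d$ and Cameron--Martin norms, and it does not decrease $w_h$. So the rescaled measures satisfy $\Hyp(\frac12,A)$. It is therefore enough to take $I=[0,1]$, $c=\frac12$, and to prove
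\begin{equation}\label{eq:goal}
E_P\big[(Y(\cdot+h)-Y)^p\big]\leq Cr^{5/4},\qquad r:=|h|_H .
\end{equation}
For $r>\frac14$ this follows from Lemma \ref{lem:mom}, so let $0<r\leq\frac14$.

\step{2} Fix $\bs\in(I')^p$ and $\bt\in(I'')^p$. The vectors $x_i:=h_{t_i}-h_{s_i}$ satisfy $|x_i|\leq r$. For functions on $(\R^3)^p$ put
\[
D_if(y):=f(y_1,\dots,y_i-x_i,\dots,y_p)-f(y),\qquad D:=D_1\cdots D_p .
\]
Call $\bt$ \emph{bad} if at least five of its gaps are smaller than $\sqrt r$. We claim that
\begin{equation}\label{eq:Drho}
\|D\rho_\bt\|_1\leq C\big(r^{5/4}+1_{\{\bt\text{ is bad}\}}\big).
\end{equation}
For bad $\bt$ this is clear, because each $D_i$ has norm at most $2$ on $L^1$. Otherwise, among the nine pairs $(g_1,g_2),\dots,(g_{17},g_{18})$ there are five in which both gaps are at least $\sqrt r$. For each of these five pairs, let $t_i$ be the point between its two gaps, and define
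\[
B_i:=[t_i-r,t_i+r],\qquad k_i(t):=(1-|t-t_i|/r)_+\,x_i .
\]
Then $|k_i|_H^2=2|x_i|^2/r\leq2r$. As $r\leq\sqrt r/2$, the five windows lie in the interior of $I''$ at mutual distances at least $2\sqrt r-2r\geq\sqrt r$, and $B_i$ contains no $t_j$ with $j\neq i$. Translation by $k_i$ thus adds $x_i$ to the $i$-th component of $(\omega_{t_j}-\omega_c)_j$ and fixes the others. Hence the image of $(\prod_i\Delta_{k_i})\mu_{I''}$ under $\omega\mapsto(\omega_{t_j}-\omega_c)_j$ has density $(\prod_iD_i)\rho_\bt$, both products being over the five chosen indices. Taking images does not increase total variation, so Lemma \ref{lem:mixed} proves \eqref{eq:Drho}. The same argument, with $-k_i$ in place of $k_i$, gives \eqref{eq:Drho} for $\bs$.

\step{3} For every $a>0$,
\[
E_P\Big[\prod_{i=1}^p\big(\varphi_a(\omega_{t_i}-\omega_{s_i}+x_i)-\varphi_a(\omega_{t_i}-\omega_{s_i})\big)\Big]=\int\prod_{i=1}^p\varphi_a(y_i)\;D(\rho_\bs*\rho_\bt)(y)\,\dd y ,
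\]
which is at most $\|D(\rho_\bs*\rho_\bt)\|_\infty$ in absolute value. We insert \eqref{eq:share} and \eqref{eq:Drho}, integrate over $\bs$ and $\bt$, and apply Fatou's lemma, recalling that $p$ is even. By symmetry about $c$ the integrals over $\bs$ and over $\bt$ coincide, so
\[
E_P\big[(Y(\cdot+h)-Y)^p\big]\leq C\Big(\int_{(I'')^p}\Gamma(\bt)\big(r^{5/8}+1_{\{\bt\text{ is bad}\}}\big)\,\dd\bt\Big)^2 .
\]
On the bad set, each of five short gaps contributes a factor $\int_0^{\sqrt r}g^{-3/4}\dd g=4r^{1/8}$. Together with \eqref{eq:Gamma}, this bounds the last integral by $Cr^{5/8}$, and \eqref{eq:goal} follows.
\end{proof}

\subsection{Proof of Lemma \ref{lem:double}}\label{sec:proofdouble}

Let $|I|\leq2T$, and cut $I$ into a left part $I'$ and a right part $I''$. Put $P:=\mu_{I'}\otimes\mu_{I''}$, $Y:=J(I',I'')$ and $z:=Z_{I'}Z_{I''}/Z_I$. By \eqref{eq:cut} and Jensen's inequality,
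\begin{equation}\label{eq:jensen}
\mu_I=z\,e^{-\lambda Y}P,\qquad1\leq z=E_P[e^{-\lambda Y}]^{-1}\leq e^{\lambda E_P[Y]}.
\end{equation}

Suppose first that the cut is at the midpoint. Then $P$ is a block measure, and Lemma \ref{lem:mom} gives $z\leq e^{C\sqrt T}$. Since $\mu_I^h=z\,e^{-\lambda Y(\cdot-h)}P^h$, Lemma \ref{lem:hell}\,(ii) shows that
\[
d(\mu_I,\mu_I^h)\leq z\,\big(d(P,P^h)+M\lambda\|Y(\cdot-h)-Y\|_{L^p(P)}\big).
\]
By Lemma \ref{lem:hell}\,(i), \eqref{eq:Hb} and \eqref{eq:super}, we have $d(P,P^h)\leq Aw_h(I)$. With Lemma \ref{lem:shift} we obtain
\begin{equation}\label{eq:newb}
d(\mu_I,\mu_I^h)\leq e^{C\sqrt T}\big(A+CT^{\gamma/2}\big)\,w_h(I).
\end{equation}

Now let the cut be arbitrary. The midpoint case of \eqref{eq:jensen}, applied to $I'$ and to $I''$, shows that $P$ is at most $C$ times the block measure on the four halves of $I'$ and $I''$. Lemma \ref{lem:mom} then gives $E_P[Y]\leq C\sqrt T$, and so again $z\leq e^{C\sqrt T}$.

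This bound and \eqref{eq:newb} are \eqref{eq:Ha} and \eqref{eq:Hb} for $|I|\leq2T$. As $A\geq1$ and $\sqrt T\leq T^{\gamma/2}$, both constants are at most $A\exp(CT^{\gamma/2})$. \qed

\section{Proof of Theorem \ref{thm:3}}\label{sec:4}

Fix $h\in H$, and write $\mu:=\nu_{\e,\lambda}$ and $\nu:=\nu_\lambda$. As $\e\searrow0$, we have $\mu\to\nu$ and $\mu^h\to\nu^h$ weakly. By Corollary \ref{cor:unif}, the estimates \eqref{eq:Hb}, \eqref{eq:dom} and Lemma \ref{lem:mom} hold with $T=1$ and $A=A_*$. The constants $C$ now depend only on $\lambda$.

\begin{lemma}\label{lem:tight}
For every $\delta>0$ there is $L<\infty$ such that $\mu(\dd\mu/\dd\mu^h>L)\leq\delta$ for all $\e\in(0,1)$.
\end{lemma}

\begin{proof}
Cut $[0,1]$ into $n$ equal intervals $I_1,\dots,I_n$, and put
\[
f_j:=\frac{\dd\mu_{I_j}}{\dd\mu_{I_j}^h},\qquad G:=\sum_{i<j}J(I_i,I_j)=\sum_{j=2}^nJ\big([0,\tfrac{j-1}n],I_j\big).
\]
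From \eqref{eq:cut} and $G\geq0$ we get
\begin{equation}\label{eq:ratio}
\frac{\dd\mu}{\dd\mu^h}\leq e^{\lambda G(\cdot-h)}\prod_{j=1}^nf_j .
\end{equation}
Since $d_p(\mu_{I_j},\mu_{I_j}^h)^p=\int|1-f_j^{-1/p}|^p\dd\mu_{I_j}$, Markov's inequality and \eqref{eq:Hb} give $\mu_{I_j}(f_j>2^p)\leq Cw_h(I_j)^p$. By \eqref{eq:dom}, with cuts only at the endpoints of $I_j$, we have $\mu(f_j>2^p)\leq A_*^2\,\mu_{I_j}(f_j>2^p)$. Hence, by \eqref{eq:super},
\[
\sum_{j=1}^n\mu(f_j>2^p)\leq C\,w_h([0,1])^2\max_jw_h(I_j)^{p-2}.
\]
The right-hand side does not depend on $\e$, and it tends to $0$ as $n\to\infty$ because $h'\in L^2$. Fix $n$ for which it is at most $\delta/2$.

For each $j\geq2$, apply \eqref{eq:dom} with a single cut at $(j-1)/n$, and then Lemma \ref{lem:mom}. This gives $E_\mu[G(\cdot-h)]\leq Cn$, so that $\mu(G(\cdot-h)>2Cn/\delta)\leq\delta/2$. In view of \eqref{eq:ratio}, we can take $L:=2^{pn}e^{2\lambda Cn/\delta}$.
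\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:3}]
We prove the three assertions in turn.

\step{1} For continuous $\phi:X\to[0,1]$, Lemma \ref{lem:tight} gives $\int\phi\,\dd\mu\leq\delta+L\int\phi\,\dd\mu^h$. Letting $\e\searrow0$, we obtain the same inequality for $\nu$ and $\nu^h$. The indicator of a Borel set $B$ is a limit of such $\phi$ in $L^1(\nu+\nu^h)$, so $\nu(B)\leq\delta+L\nu^h(B)$. As $\delta$ is arbitrary, $\nu\ll\nu^h$. The same holds for $-h$, and translating $\nu\ll\nu^{-h}$ by $h$ gives $\nu^h\ll\nu$.

\step{2} Choose a countable base of the topology of $X$ consisting of balls with $\nu$-null boundaries. Let $\mathcal P_m$ be the finite partition generated by the first $m$ balls. The triangle inequality in $L^p$ on each cell, followed by \eqref{eq:Hb}, yields
\[
\sum_{B\in\mathcal P_m}\big|\mu^h(B)^{1/p}-\mu(B)^{1/p}\big|^p\leq d_p(\mu,\mu^h)^p\leq Cw_h([0,1])^p .
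\]
The boundaries of the cells are null for $\nu$ and, by Step 1, for $\nu^h$. So, as $\e\searrow0$, the left-hand side tends to $\int\big|E_\nu[a_h\,|\,\sigma(\mathcal P_m)]^{1/p}-1\big|^p\dd\nu$. Let $m\to\infty$. Martingale convergence and Fatou's lemma give $d_p(\nu,\nu^h)^p\leq Cw_h([0,1])^p$. For $|h|_H\leq1$ this implies
\[
d_p(\nu,\nu^h)^p\leq C|h|_H^{p\gamma}=C|h|_H^{5/4},
\]
and for $|h|_H>1$ the same bound follows from $d_p^p\leq2$. The left-hand side of \eqref{eq:main} equals $d_p(\nu^h,\nu^k)^p=d_p(\nu^{h-k},\nu)^p$, so \eqref{eq:main} is proved.

\step{3} By \eqref{eq:main}, $E_\nu\big[|a_{sh}^{1/p}-a_{th}^{1/p}|^p\big]\leq C|h|_H^{5/4}|s-t|^{5/4}$ for $s,t\in\R$. Since $5/4>1$, Kolmogorov's criterion provides a continuous version of $(a_{sh}^{1/p})_{s\in\R}$. Its $p$-th power is a continuous version of $(a_{sh})_{s\in\R}$.
\end{proof}

\end{document}
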